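\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{oquest*}{Open Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Densest Disk Packings on the Triangular Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call an integer \emph{Loeschian} if it has the form $a^2+ab+b^2$, and let $\ell(n)$ be the least Loeschian number that is at least $n$. Deleting disks from a triangular packing puts $n$ equal disks on the triangular torus with density $\frac{n}{\ell(n)}\frac{\pi}{\sqrt{12}}$. We prove that, for almost all $n$, this is the largest possible density up to an error of $\exp(-n^{1/10})$. The estimate holds for all large $n$ with $\ell(n)-n\le\kappa\log n$, and a version with a polynomial error holds whenever $\ell(n)-n\le n^{1/22}$. It follows that the density gap bound conjectured by Connelly and Dickinson holds for all large $n$ with $\ell(n)\ge n+2$, and holds up to $\exp(-n^{1/10})$ when $\ell(n)=n+1$. Finally, we show that some error term is unavoidable: whenever two or more disks are deleted, there is a strictly denser packing.
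\end{abstract}

\maketitle

\section{Introduction}

This paper is about packings of equal disks with a prescribed period lattice. The rigidity theory of such packings is developed in \cite{CSS}, where jammed packings of surprisingly low density are found on the triangular torus. That theory decides whether a given packing can be improved by a small motion. We use its main tool, the equilibrium stress, on the global question that motivated the earlier paper \cite{CD}: how dense can a packing of $n$ equal disks on the triangular torus be?

The answer is $\pi/\sqrt{12}$ exactly when $n$ is \emph{Loeschian}, that is, of the form $a^2+ab+b^2$. The cases $n\le 6$ are solved in \cite{DGKX}. For other $n$, Connelly and Dickinson proposed that there is a \emph{density gap}. They conjectured that a collectively jammed packing other than the triangular one has density at most $\frac{n}{n+1}\frac{\pi}{\sqrt{12}}$, with equality only for the triangular packing with one disk removed \cite[Conjectures 2 and 3]{CD}. They proved this when the contact graph consists of rhombi alone, or of triangles and one strip of rhombi.

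We make no assumption on the contact graph, and we determine the gap for almost every $n$. Let $\delta(n)$ be the largest density, and let $\ell(n)$ be the least Loeschian number that is at least $n$. Theorem~\ref{thm:main} shows that
\begin{equation}\label{eq:intro}
\frac{n}{\ell(n)}\frac{\pi}{\sqrt{12}}\ \le\ \delta(n)\ \le\ \frac{n}{\ell(n)}\frac{\pi}{\sqrt{12}}+\exp(-n^{1/10})
\end{equation}
for all large $n$ with $\ell(n)-n\le\kappa\log n$, where $\kappa>0$ is a constant. These $n$ form a set of natural density one. With the error $O(n^{-1-1/22})$, the same holds in the much wider range $\ell(n)-n\le n^{1/22}$. Thus the gap is governed by the distance to the next Loeschian number, and it is usually much larger than the conjectured lower bound. On the other hand, the first inequality in \eqref{eq:intro} is strict whenever $\ell(n)\ge n+2$. In these cases the obvious packing is never optimal, although it is exponentially close to being so.

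We do not prove the conjectures of \cite{CD} in full. When $\ell(n)=n+1$ we obtain the conjectured density only up to the error in \eqref{eq:intro}. We do not treat uniqueness, small $n$, or jammed packings for Loeschian $n$.

The closest earlier results concern other containers or local stability. The square torus is studied in \cite{CFKS}, and small perturbations of the triangular packing in \cite{BD}. For an equilateral triangle, Wang, Yue and Zeng \cite{WYZ} recently proved the Erd\H{o}s--Oler conjecture that one vacancy does not allow the container to shrink, while Oler \cite{Oler} had observed that two vacancies do. In that problem the walls supply the lattice with which the packing is compared. On a torus this lattice has to be found, in the presence of a growing number of defects.

Several ingredients are borrowed. The area bound for Delaunay triangles is classical \cite{FT}. Mapping a nearly optimal configuration to a reference lattice away from its defects is a standard step in proofs of crystallization \cite{Theil}. The use of stresses as certificates comes from tensegrity theory \cite{RW}, and the merging of disks around defects is modeled on the ball construction of \cite{Jerrard,Sandier}.

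In Sections~2 and~3, we fix notation and collect local facts about Delaunay triangles. In Section~4, we state the main theorem and prove its polynomial part by measuring the packing along a random grid. Section~5 obtains the exponential error from stresses that avoid the defects. Section~6 gives the packings that improve on two or more vacancies.

\section{Definitions and Notation}

We identify the plane with $\C$ and put $\zeta=e^{i\pi/3}$ and $\Lambda=\Z+\Z\zeta$. The Loeschian numbers are the numbers $|\alpha|^2$ with $\alpha\in\Lambda$. The \emph{triangular torus} of side $L$ is $\T=\C/L\Lambda$, and its area is $|\T|=\frac{\sqrt3}{2}L^2$.

Our disks have diameter one. A \emph{packing} is a set of $n$ points of $\T$ whose lift to the plane has all mutual distances at least one. Its density is $\frac{n}{L^2}\frac{\pi}{\sqrt{12}}$, and its \emph{excess} is
\[
E=L^2-n .
\]
Let $L(n)$ be the least $L$ for which a packing of $n$ points exists, so that $\delta(n)=\frac{n}{L(n)^2}\frac{\pi}{\sqrt{12}}$. If $L=|\alpha|$ with $\alpha\in\Lambda$, then $(L/\alpha)\Lambda$ gives a packing of $L^2$ points. Hence
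\begin{equation}\label{eq:upper}
L(n)^2\le\ell(n).
\end{equation}

A packing is \emph{saturated} if every point of $\T$ is at distance less than one from it. Adding points makes any packing saturated and does not increase its excess.

The letters $c$ and $C$ denote positive absolute constants that may change from line to line. The constants in $O(\cdot)$ and $\asymp$ are also absolute.

\section{Results on Delaunay Triangulations}

Fix a saturated packing of $n$ points and a periodic Delaunay triangulation of its lift. There are $2n$ triangles on $\T$, each of circumradius less than one. Their sides therefore lie in $[1,2)$ and their angles in $(30^\circ,120^\circ)$. For a triangle $\Delta$, let the \emph{gap} $g(\Delta)$ be its longest side minus one, and define $a(\Delta)$ by $|\Delta|=\frac{\sqrt3}{4}(1+a(\Delta))$. The largest angle lies in $[60^\circ,120^\circ)$, so $a(\Delta)\ge0$. Also
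\begin{equation}\label{eq:area}
\sum_\Delta a(\Delta)=2E .
\end{equation}

\begin{lem}\label{lem:gap}
If no angle of $\Delta$ exceeds $105^\circ$, then $g(\Delta)\le 8a(\Delta)$. Moreover, $\sum_\Delta g(\Delta)\le CE$.
\end{lem}

\begin{proof}
Let the sides be $x\ge y\ge z$ and the largest angle be $\gamma=\pi/3+t$. Then $x\le 2y\sin(\gamma/2)\le y(1+t)$. If $\gamma\le105^\circ$, concavity of the sine gives $\sin\gamma\ge\frac{\sqrt3}{2}(1+t/8)$. So $1+a(\Delta)\ge y(1+t/8)$, and $x-1\le 8a(\Delta)$.

If $\gamma>105^\circ$, then $x>1.58$. By the Delaunay condition, the triangle $\Delta'$ across the side $x$ has opposite angle less than $75^\circ$. So $\Delta'$ has a second side of length at least $x/(2\sin 37.5^\circ)>1.29$. Its area is the product of its sides divided by four times its circumradius, and this exceeds $1/2$. Hence $g(\Delta)<1<7a(\Delta')$. Each $\Delta'$ is used at most three times, and \eqref{eq:area} finishes the proof.
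\end{proof}

We now compare the triangles with those of $\Lambda$. For $\theta\in[0,\pi/3)$ and a directed edge $e$, let $\lambda(e)$ be the sixth root of unity nearest to the direction of $e$ after rotation by $-\theta$. Call a triangle with counterclockwise sides $e_1,e_2,e_3$ \emph{consistent} if $\lambda(e_{j+1})=\zeta^2\lambda(e_j)$ for all $j$. The directions of $e_1,\zeta^{-2}e_2,\zeta^{-4}e_3$ differ by at most $Cg(\Delta)$. So $\Delta$ is inconsistent only for a set of $\theta$ of measure at most $Cg(\Delta)$. By Lemma~\ref{lem:gap}, we can fix a $\theta$ with no ties and with at most $CE$ inconsistent triangles.

Call $\Delta$ \emph{regular} if it is consistent and $g(\Delta)\le\epsilon_1$, where $\epsilon_1$ is a small absolute constant. Otherwise call it \emph{singular}. There are at most $CE$ singular triangles. On a regular triangle, let $A$ be the real-linear map with $Ae=\lambda(e)$ for each side $e$.

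The maps $x\mapsto A(x-p)$, with $p$ a vertex of the triangle, fit together to give a continuous map from the union of the regular triangles to $\C/\Lambda$. Consequently,
\begin{equation}\label{eq:integral}
\int_\gamma A\,dx\in\Lambda\quad\text{for each closed path $\gamma$ in $\T$ that misses the singular triangles.}
\end{equation}
For $Z\subset\T$, let $g(Z)$ be the sum of the gaps of the triangles that meet $Z$.

\begin{lem}\label{lem:local}
If $\epsilon_1$ is small enough, the following hold.
\begin{enumerate}
\item[(a)] Let $Z$ be a path-connected set that misses the vertices and the singular triangles. Then there is a rotation $R$ with $|A-R|\le Cg(Z)$ on $Z$.
\item[(b)] On a regular triangle with gap $g$, every unit vector $\tau$ satisfies
\[
\sum_{k=0}^2\bigl(1-|A(\zeta^k\tau)|\bigr)=\tfrac32(1-\det A)+O(g^2)\ \ge\ cg .
\]
\item[(c)] If in addition $A\tau$ is within $\eta$ of a sixth root of unity, then $|A\tau|\le1+C(\eta+g)g$.
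\end{enumerate}
\end{lem}

\begin{proof}
On each regular triangle, $A$ is within $Cg$ of a rotation. The maps on two adjacent triangles agree on their common side, so they differ by at most $C(g+g')$. Summing along a chain of distinct triangles that meet $Z$ gives (a).

Write $A^TA=I+2S$, where $|S|\le Cg$. Then $|A\tau|=1+\tau\cdot S\tau+O(g^2)$ and $\det A=1+\tr S+O(g^2)$. The values of the quadratic form $S$ at the three vectors $\zeta^k\tau$ add up to $\frac32\tr S$, which gives the equality in (b). Since $\det A=1/(1+a(\Delta))$, the inequality follows from Lemma~\ref{lem:gap}.

In (c), $\tau$ is within $C(\eta+g)$ of the unit vector $u$ along some directed side $e$. As $|Au|=1/|e|\le1$, we have $u\cdot Su\le0$. Hence $|A\tau|\le1+\tau\cdot S\tau\le1+C(\eta+g)g$.
\end{proof}

\section{Densest Packings}

\begin{thm}\label{thm:main}
There are constants $\kappa>0$, $C$ and $n_0$ such that the following hold, where $v=\ell(n)-n$.
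\begin{enumerate}
\item[(a)] If $n\ge n_0$ and $v\le n^{1/22}$, then
\[
\ell(n)-Cn^{-1/22}\le L(n)^2\le\ell(n).
\]
If $n\ge n_0$ and $v>n^{1/22}$, then $L(n)^2\ge n+n^{1/22}-1$.
\item[(b)] If $n\ge n_0$ and $v\le\kappa\log n$, then
\[
\ell(n)-\exp(-n^{1/10})\le L(n)^2\le\ell(n).
\]
\item[(c)] For every $n$ with $v\ge2$, we have $L(n)^2<\ell(n)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:gap}
Let $n$ be large and not Loeschian. If $n+1$ is not Loeschian, then $\delta(n)<\frac{n}{n+1}\frac{\pi}{\sqrt{12}}$. If $n+1$ is Loeschian, then
\[
0\le\delta(n)-\frac{n}{n+1}\frac{\pi}{\sqrt{12}}\le\exp(-n^{1/10}).
\]
Furthermore, \eqref{eq:intro} holds for a set of $n$ of natural density one.
\end{cor}

\begin{proof}
The first two claims follow from (a) and (b). The Loeschian numbers are the norms of the integers of $\mathbb{Q}(\sqrt{-3})$. By the theorem of Matom\"aki and Radziwi\l\l\ on norm forms \cite{MR}, if $h\to\infty$ with $X$, then $[x,x+h\sqrt{\log X}]$ contains such a norm for all but $o(X)$ integers $x\in[X,2X]$. So (b) applies to almost all $n$.
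\end{proof}

Part (a) comes from the following proposition. The extra disks in its statement are needed only in Section~5.

\begin{prop}\label{prop:grid}
Let $L$ be large and $N=L^{1/11}$. Consider a saturated packing of $n$ points with $E\le N$. Let $\Sigma$ be the union of its singular triangles and of any family of closed disks whose radii are at least one and sum to at most $N$. Then there are a grid $G\subset\T\setminus\Sigma$ and an $\alpha\in\Lambda$ such that
\[
n\le|\alpha|^2\le L^2+C/N,
\]
and $\int A\,dx=\alpha\mu$ along every path in the lift of $G$ from a point $x$ to $x+L\mu$, $\mu\in\Lambda$.
\end{prop}

Here a \emph{grid} is a translate of the edge graph of the tiling by equilateral triangles with vertex set $(L/w)\Lambda$, where $0\ne w\in\Lambda$. These triangles are its \emph{cells}. Their side is $H=L/|w|$, and their edges have the directions $\tau_k=\zeta^k\bar w/|w|$ for $k=0,1,2$.

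\begin{proof}
\emph{Step 1: the direction of the grid.} All our grids have $|w|\asymp N^3$, so that $H\asymp N^8$. A uniformly random translate meets a given set of diameter $r$ with probability at most $Cr/H$, and it almost surely misses the vertices of the triangulation. So there is a grid $G_0$ that misses $\Sigma$ and the vertices and has $g(G_0)\le CN/H$. By Lemma~\ref{lem:local}(a), there is a rotation $R$ with $|A-R|\le CN^{-7}$ on $G_0$. Now choose a new $w$ with $|R\tau_0-1|\le CN^{-3}$, and let $G$ be a uniformly random translate of the corresponding grid. Note that $G$ always meets $G_0$.

Call a regular triangle \emph{aligned} if $|A-R|\le N^{-3}$. It then has $g\le CN^{-3}$, and Lemma~\ref{lem:local}(b) and (c) give
\begin{equation}\label{eq:aligned}
|A\tau_k|\le1+CN^{-3}g,\qquad \sum_{k}(1-|A\tau_k|)_+\le\tfrac32(1-\det A)+CN^{-3}g .
\end{equation}

\emph{Step 2: the position of the grid.} Let $\tau$ be the unit tangent of $G$, and put
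\[
U=\frac{2H}{3}\int(1-|A\tau|)_+\,ds ,
\]
where the integral is over the part of $G$ in aligned triangles. The lines of each direction are $\sqrt3H/2$ apart, and $|\Delta|(1-\det A)=\frac{\sqrt3}{4}a(\Delta)$. By \eqref{eq:area} and \eqref{eq:aligned}, the expectation of $U$ is at most
\[
\frac{4}{3\sqrt3}\sum_\Delta\Bigl(\frac32\cdot\frac{\sqrt3}{4}a(\Delta)+CN^{-3}g(\Delta)\Bigr)\le E+CN^{-2}\le E+\frac14 .
\]
By Markov's inequality, $U<E+\frac12$ with probability at least $1/(4E+2)\ge1/(5N)$.

Put $q=\lceil N^5\rceil$ and $h=H/q\asymp N^3$, and divide each cell into $q^2$ equilateral triangles of side $h$. Those that touch $G$ are the \emph{small cells}. Let $Z\supset G$ be the union of their boundaries. It consists of segments of length $h$ with total length at most $CL^2/H$. So it meets a given Delaunay triangle with probability at most $C/H$, and $g(Z)$ has expectation at most $CN/H$. Thus $g(Z)\le y$ with probability at least $1-1/(20N)$, for some $y\asymp N^2/H\asymp N^{-6}$. Since $Z$ lies within distance $h$ of $G$, it meets $\Sigma$ with probability at most $CNh/H\le CN^{-4}$.

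We can therefore fix a translate for which $Z$ misses $\Sigma$ and the vertices, and
\[
g(Z)\le y,\qquad 0\le U<E+\tfrac12 .
\]
As $Z$ is connected and meets $G_0$, we have $|A-R|\le Cy$ on $Z$. In particular, every triangle that meets $Z$ is aligned.

\emph{Step 3: the cells close up.} For a directed segment $f\subset Z$, put $W(f)=\int_fA\,dx$. For a small cell $\sigma$, put $x_\sigma=g(\partial\sigma)$. Then $\sum_\sigma x_\sigma\le Cy$.

Each side $f$ of $\sigma$ has $|W(f)-Rf|\le Chy\le CN^{-3}$. The sum of the three vectors $W(f)$ around $\sigma$ is thus shorter than one. By \eqref{eq:integral} it is zero, so these vectors form a positively oriented triangle. Along $f$, the direction of $A\tau$ varies by at most $Cx_\sigma$. Each Delaunay triangle has diameter less than two, so
\begin{equation}\label{eq:small}
|W(f)|=\int_f|A\tau|\,ds+O(hx_\sigma^2)=h+O(x_\sigma).
\end{equation}
The angles of the image triangle are therefore $\pi/3+O(x_\sigma/h)$. The small cells are connected through common sides, so a single rotation $R'$ satisfies $|W(f)-R'f|\le Cy$ for all sides of all small cells. This gains a factor of $h$ over the first estimate.

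It follows that the integral of $A\,dx$ around a cell of $G$ has length at most $Cqy\le C/N$. By \eqref{eq:integral} it is zero. Hence $A\,dx$ has a primitive $F$ on the lift of $G$. It satisfies $F(x+L\mu)=F(x)+M\mu$, where $M$ is real-linear and $M\Lambda\subset\Lambda$.

For a side $e$ of a cell of $G$, put $\varepsilon_e=|W(e)|-H$, and let $y_e$ be the sum of $x_\sigma$ over the small cells touching $e$. Then $\sum_ey_e\le Cy$. The directions of the vectors $W(f)$ with $f\subset e$ differ by at most $Cy_e/h$, so
\[
|W(e)|=\sum_{f\subset e}|W(f)|+O(Hy_e^2/h^2).
\]
Together with \eqref{eq:small}, this gives
\begin{equation}\label{eq:big}
\sum_e|\varepsilon_e|\le Cy,\qquad \sum_e\varepsilon_e=\int_G(|A\tau|-1)\,ds+O\Bigl(hy^2+\frac{Hy^2}{h^2}\Bigr).
\end{equation}

\emph{Step 4: the periods.} Let $\tilde F$ agree with $F$ at the vertices of the lifted grid and be affine on its cells. It preserves orientation on each cell, and its mean derivative is $M/L$. Write $M\mu=\alpha\mu+\beta\bar\mu$. On a cell, the derivative of $\tilde F$ is within $C\sum|\varepsilon_e|/H$ of a rotation, the sum being over the three sides. Averaging the antilinear parts gives $|\beta|/L\le CHy/L^2$, so $|\beta|\le CN^2/L$. But $\beta(\bar\zeta-\zeta)=M(\zeta)-\zeta M(1)$ lies in $\Lambda$. Hence $\beta=0$ and $\alpha=M(1)\in\Lambda$.

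The images of the cells of $\T$ have total area $\frac{\sqrt3}{2}\det M=\frac{\sqrt3}{2}|\alpha|^2$. The image of one cell has area
\[
\tfrac{\sqrt3}{4}H^2+\tfrac{\sqrt3}{6}H\sum\varepsilon_e+O\bigl(\textstyle\sum\varepsilon_e^2\bigr),
\]
and each side belongs to two cells. By \eqref{eq:big} and the first inequality of \eqref{eq:aligned},
\begin{align*}
|\alpha|^2&=L^2+\frac{2H}{3}\sum_e\varepsilon_e+O(y^2)\\
&=L^2-U+O\Bigl(HN^{-3}y+Hhy^2+\frac{H^2y^2}{h^2}\Bigr)=L^2-U+O(1/N).
\end{align*}
Since $0\le U<E+\frac12$, the integer $|\alpha|^2$ is greater than $n-1$ and at most $L^2+C/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $L=L(n)$, so that $L^2\ge n$. Suppose $L^2-n\le n^{1/22}$. Saturate an optimal packing and apply Proposition~\ref{prop:grid}. Then $|\alpha|^2$ is Loeschian and at least $n$, so $\ell(n)\le L^2+Cn^{-1/22}$. With \eqref{eq:upper}, this proves both statements.
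\end{proof}

\section{Stresses that Avoid the Defects}

To improve the error, we need a nonnegative equilibrium stress that runs along the rows of the packing and vanishes on the defects. We get one by averaging the familiar stress on a hexagonal wheel.

\begin{lem}\label{lem:wheel}
Let $u_k=\zeta^ku_0$, $k=0,1,2$, be unit vectors and let $r>0$. There are functions $\omega_k\colon\C\to[0,3]$, equal to $0$ for $|x|<r$ and to $1$ for $|x|>4r$, such that
\[
\sum_{k=0}^2\int(\omega_k-1)\;Qu_k\cdot DF(x)u_k\;dx=0
\]
for every rotation $Q$ and every Lipschitz map $F\colon\C\to\C$.
\end{lem}

\begin{proof}
We may take $r=1$. Consider the regular hexagon with center $z$, side $3$ and edge directions $u_k$, together with its six spokes. Give the rim edges weight $1$ and the spokes weight $-1$. These weights are in equilibrium at all seven vertices. The integral of $Qu\cdot DF\,u$ along an edge from $p$ to $p'$ with unit direction $u$ is $Qu\cdot(F(p')-F(p))$. Hence the weighted sum of these integrals is zero.

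Integrate over $|z|<1$ with density $\rho(z)=\frac1\pi(1-|z|^2)^{-1/2}$. By Archimedes' theorem on the sphere, or by direct calculation, $\rho$ has integral one along every chord of the unit disk. Define $\omega_k-1$ to be the resulting density of weight in the direction $u_k$. The spokes contribute $-\int_{-3}^3\rho(x+tu_k)\,dt$, which lies in $[-1,0]$ and equals $-1$ for $|x|<1$. The two rim edges contribute a number in $[0,2]$, which vanishes for $|x|<1$ because $3\sqrt3/2>2$. Both contributions vanish for $|x|>4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $L=L(n)$ and saturate an optimal packing. Then $E\le2\kappa\log L$, and the number $K$ of singular triangles is at most $CE$.

\emph{Step 1: covering the defects.} We define finite sets $S_j\subset\T$ and radii $r_j$ for $j\ge0$. Start with one vertex of each singular triangle and $r=10$. As long as two of the points are within $20r$ of each other, delete one of them and replace $r$ by $21r$. The result is $(S_0,r_0)$. To obtain $(S_{j+1},r_{j+1})$, run the same procedure from $(S_j,10r_j)$. There are at most $K$ deletions in all, so
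\begin{equation}\label{eq:radii}
r_j\le10^{j+1}21^K .
\end{equation}
We use only indices $j$ with $r_j\le L/20$.

Let $\Omega_j$ be the union of the open disks of radius $r_j$ about the points of $S_j$. It contains all singular triangles. The concentric disks of radius $10r_j$ are disjoint and lie in $\Omega_{j+1}$. Let $G_j$ be the total gap of the triangles not contained in $\Omega_j$. Let $b_j$ be the total gap of the triangles that meet one of the annuli $r_j\le|x-s|\le4r_j$, $s\in S_j$. Then
\[
b_j\le G_j-G_{j+1},\qquad G_0\le CE .
\]
Let $\epsilon_0$ be a small absolute constant, chosen below. There is a $j_0\le CE/\epsilon_0$ with $b_{j_0}\le\epsilon_0$. If $\kappa$ is small enough and $L$ is large, then
\begin{equation}\label{eq:kappa}
(K+1)\,10^{j_0+1}21^K\le L^{1/20}.
\end{equation}

\emph{Step 2: a global comparison map.} By averaging over radii, each annulus of index $j_0$ contains a concentric circle $\gamma$ that misses the vertices and has $g(\gamma)\le C\epsilon_0/r_{j_0}$. By Lemma~\ref{lem:local}(a), $|\int_\gamma A\,dx|\le C\epsilon_0$. For small $\epsilon_0$ this integral is zero by \eqref{eq:integral}. So $A\,dx$ has a primitive $F$ on the lift of $\T\setminus\Omega_{j_0}$. Extend $F$ over the disks to a Lipschitz map of the plane with periodic derivative.

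By \eqref{eq:kappa}, we may apply Proposition~\ref{prop:grid} with the closed disks of $\Omega_{j_0}$ included in $\Sigma$. We find that $F(x+L\mu)=F(x)+\alpha\mu$, where $m=|\alpha|^2$ satisfies $\ell(n)\le m\le L^2+1$. If $m\le L^2$ we are done, so assume $m>L^2$. The mean derivative of $F$ is $tQ$, where $Q$ is a rotation and $t=\sqrt m/L>1$.

\emph{Step 3: a quadratic recursion.} Fix $j\ge j_0$. For each $s\in S_j$, Lemma~\ref{lem:local}(a) gives a rotation $R_s$ with $|A-R_s|\le Cb_j$ on the annulus about $s$. On the disk $|x-s|\le4r_j$, take $u_k=R_s^{-1}\zeta^k$ and the weights $\omega_k$ of Lemma~\ref{lem:wheel}, centered at $s$ with $r=r_j$. Outside these disks take $u_k=\zeta^k$ and $\omega_k=1$.

For each such triple of directions, $\sum_kQu_k\cdot DF\,u_k=\frac32\tr(Q^TDF)$. Applying Lemma~\ref{lem:wheel} to $F$ and to the map $x\mapsto Qx$, we get
\[
\sum_k\int_\T\omega_k\,Qu_k\cdot DF\,u_k=3t|\T|,\qquad\sum_k\int_\T\omega_k=3|\T| .
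\]
The weights are nonnegative and vanish on $\Omega_j$, while $DF=A$ elsewhere. Therefore
\[
3(t-1)|\T|\le\sum_k\int_{\T\setminus\Omega_j}\omega_k\bigl(|Au_k|-1\bigr).
\]
By Lemma~\ref{lem:local}(c), the annuli contribute at most $Cb_j^2$. Outside the disks of radius $4r_j$, the summed integrand is at most $-cg$ by Lemma~\ref{lem:local}(b). That region contains every triangle counted in $G_{j+1}$. Thus
\[
3(t-1)|\T|+cG_{j+1}\le Cb_j^2 .
\]
Both terms on the left are nonnegative, and $b_{j+1}\le G_{j+1}$. So there is an absolute constant $C_1\ge1$, independent of $\epsilon_0$, with
\[
m-L^2\le C_1b_j^2,\qquad b_{j+1}\le C_1b_j^2 .
\]

Take $\epsilon_0\le1/(2C_1)$. Induction gives $C_1b_{j_0+i}\le2^{-2^i}$. By \eqref{eq:radii} and \eqref{eq:kappa}, we may take $i=\lfloor0.8\log_{10}L\rfloor$. Then $2^i\ge\frac12L^{0.24}\ge\frac12n^{0.12}$, and for large $n$,
\[
\ell(n)-L^2\le m-L^2\le2^{-2^i}\le\exp(-n^{1/10}).\qedhere
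\]
\end{proof}

\section{Examples of Packings}

It is well known that two adjacent vacancies unjam the disks next to them; see, for instance, \cite[Figure 2(a)]{KART}. On a torus the effect spreads to every disk, which proves the last part of the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Start with the triangular packing of $\ell(n)\ge3$ disks on the torus of side $\sqrt{\ell(n)}$. Remove $v\ge2$ disks, two of which are adjacent. Call a lattice site \emph{free} if it is empty, or if its disk has been moved slightly and touches no other disk.

Suppose two vertices of a lattice triangle are free and the third, $p$, is not. Move the disk at $p$ a short distance toward the midpoint of the opposite side. It can be touching only disks at its other four lattice neighbors, whose directions make angles of at least $90^\circ$ with the motion. So all its contacts open. A short enough motion creates no new contacts, and $p$ becomes free.

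The lattice triangles are connected through their sides, so after finitely many steps every site is free. All distances between centers then exceed one, and the configuration can be scaled down together with the torus.
\end{proof}

The smallest instance is $n=5$, $\ell(n)=7$, which is the one exceptional case found for $n\le 6$ in \cite{DGKX}. Combining (b) and (c), for large $n$ with $2\le\ell(n)-n\le\kappa\log n$ we have
\[
0<\ell(n)-L(n)^2\le\exp(-n^{1/10}).
\]
In particular, no argument that treats every bounded number of vacancies alike can remove the error term. Removing it for a single vacancy will need an analysis of the defect itself, perhaps along the lines of \cite{WYZ}.

The gaps between Loeschian numbers are expected to be $O(n^\epsilon)$ for every $\epsilon>0$. If so, the first statement of Theorem~\ref{thm:main}(a) covers all large $n$. The elementary bound on these gaps is only $O(n^{1/4})$, which leaves a geometric question.

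\begin{oquest*}
For which exponents $\eta$ does every packing of $n$ disks with excess at most $n^{\eta}$ satisfy $L^2\ge\ell(n)-o(1)$?
\end{oquest*}

\end{document}
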